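\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Av}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{S_{\mathrm{heavy}}}

\begin{document}

\title{Exact Lifshits asymptotics in the hierarchical Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the logarithm of the Lifshits tail of the homogeneous hierarchical Anderson model up to a factor $1+o(1)$. The result holds in every spectral dimension and for every non-degenerate, compactly supported single-site distribution. For distributions with an atom or a power-law tail at the edge, the answer is explicit and oscillates, so that there is no Lifshits constant. The proof rests on the renormalisation recursion for the resolvent and on a rearrangement inequality.
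\end{abstract}

\maketitle

\section{Introduction}

The hierarchical Anderson model combines the kinetic energy of Dyson's hierarchical models \cite{Dy} with an independent random potential. Bovier \cite{Bo} studied its density of states. Localisation was proved, in increasing generality, by Molchanov \cite{Mo}, by Kritchevski \cite{Kr} and by von Soosten and Warzel \cite{SW}.

Kuttruf and M\"uller \cite{KM} found a Lifshits tail at the upper edge of the spectrum. Let $M(E)$ be the number of states per site within distance $E$ of that edge, and let $d_s$ be the spectral dimension. If the single-site distribution decays no faster than a power at its upper end, their Theorem~2.6 gives $\ln|\ln M(E)|/\ln E\to-d_s/2$ as $E\searrow0$. Their proof places $|\ln M(E)|$ between constant multiples of $E^{-d_s/2}$ and $E^{-d_s/2}|\ln E|$. We know of no sharper result for this model.

More is known in Euclidean space. Donsker and Varadhan \cite{DV} and Nakao \cite{Na} obtained the leading term of $\ln M(E)$, including its constant, for Poissonian potentials. Biskup and K\"onig \cite{BK} did so on $\mathbb Z^d$ under a scaling assumption on the single-site distribution, and Kaleta and Pietruska-Pa{\l}uba \cite{KP} treated the fractional Laplacian. Metzger \cite{Me} discusses the difficulty of covering all distributions at once. For Lifshits tails on fractals and on graphs of regular volume growth, see \cite{BKOP,SWZ}.

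In this paper we find the leading term of $\ln M(E)$ for the hierarchical model with no assumption on the tail of the distribution. Theorem~\ref{main} says that Lifshits' optimal-fluctuation principle \cite{Li} is exact: on the logarithmic scale, $M(E)$ is the probability of the single most likely potential well that binds a state within $E$ of the edge. Theorem~\ref{explicit} evaluates this probability. It shows that, in contrast to \cite{BK}, no Lifshits constant exists for any of the distributions considered in \cite{KM}. Oscillations of the free heat kernel on ultrametric spaces were found earlier in \cite{BCW}.

We use the Dirichlet--Neumann bracketing of \cite{KM} and the renormalisation map of \cite{SW}. The division of clusters into two types follows the idea of Sznitman's coarse graining of obstacles \cite{Sz}. The main new step shows that the whole environment of a deep well can be traded for a cheap improvement of the well itself.

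Sect.~\ref{model} describes the model and states the results. Sects.~\ref{rec} and~\ref{var} provide the tools, and Sects.~\ref{pf1} and~\ref{pf2} contain the proofs of the two theorems. Appendix~\ref{appV} computes the volume function which enters Theorem~\ref{explicit}. Appendix~\ref{appC} shows that Theorem~\ref{main} fails for arbitrary hopping weights.

\section{Model and results}\label{model}

Fix an integer $n\ge2$ and let $\X=\mathbb N_0$. The \emph{clusters of rank $r$} are the sets $\{jn^r,\dots,(j+1)n^r-1\}$, $j\in\mathbb N_0$, and $Q_r$ is the one containing $0$. Let $\Av_r$ be the orthogonal projection in $\ell^2(\X)$ which averages over clusters of rank $r$. The Hamiltonian is
\[
H^\omega=\Delta+V^\omega,\qquad \Delta=\sum_{s\ge1}p_s\Av_s,\qquad (V^\omega f)(x)=\omega_xf(x).
\]
The weights $p_s>0$ sum to one. As in \cite{KM}, we assume that for some $\rho>1$ and $C_1,C_2>0$
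\begin{equation}\label{weights}
C_1\rho^{-s}\le p_s\le C_2\rho^{-s}\qquad(s\in\mathbb N).
\end{equation}
We write $\alpha:=d_s/2=\ln n/\ln\rho$. The $\omega_x$ are i.i.d., and their distribution $\PP_0$ is compactly supported and not a point mass. These assumptions are in force everywhere except in Appendix~\ref{appC}.

Let $v_+=\max\operatorname{supp}\PP_0$. We reflect the spectrum by setting
\[
L:=\one-\Delta=\sum_{s\ge1}p_s(\one-\Av_s),\qquad W_x:=v_+-\omega_x\ge0,\qquad \mu_r:=\sum_{s>r}p_s .
\]
With the integrated density of states $N(E)=\EE\langle\delta_0,\chi_{]-\infty,E]}(H^\omega)\delta_0\rangle$, the quantity to be studied is
\[
M(E):=1-N(1+v_+-E).
\]
The distribution enters through
\[
h(t):=-\ln\PP(W_0\le t),\qquad t\in[0,\infty].
\]
This function is non-increasing and right-continuous. It is finite for $t>0$ and positive for small $t$.

\begin{definition}
A \emph{potential} is a map $w:\X\to[0,\infty]$. Its \emph{cost} and its \emph{ground-state energy} are
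\[
S(w):=\sum_xh(w_x),\qquad \lambda(w):=\inf\langle f,(L+w)f\rangle .
\]
The infimum runs over normalised, finitely supported $f$ that vanish where $w=\infty$. A potential given on a subset of $\X$ is extended by $\infty$. We set
\[
J(E):=\inf\{S(w):\lambda(w)<E\}.
\]
Finally, $\cV(E)$ is the least cardinality of a set supporting a function $f$ with $\langle f,Lf\rangle<E\|f\|^2$.
\end{definition}

Note that $\e^{-S(w)}$ is the probability that $W\le w$ everywhere. Our main result is

\begin{theorem}\label{main}
For every $d_s$ and every $\PP_0$ as above,
\begin{equation}\label{maineq}
\lim_{E\searrow0}\frac{\ln\big[1-N(1+v_+-E)\big]}{J(E)}=-1 .
\end{equation}
Moreover, there are $c,C>0$ such that for small $E$
\begin{equation}\label{rough}
c\,h(2E)E^{-d_s/2}\le J(E)\le C\,h(E/2)E^{-d_s/2}.
\end{equation}
\end{theorem}

In particular, the Lifshits exponent equals $d_s/2$ if and only if
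\begin{equation}\label{subpoly}
\ln h(E)=o(|\ln E|).
\end{equation}
The hypothesis of \cite{KM} is the stronger condition $h(E)=O(|\ln E|)$.

A function $g$ is \emph{regularly varying with index $-\gamma$} if $g(tE)/g(E)\to t^{-\gamma}$ as $E\searrow0$ for every $t>0$. It is \emph{slowly varying} if this holds with $\gamma=0$.

\begin{theorem}\label{explicit}
The following hold as $E\searrow0$.
\begin{enumerate}
\item[(i)] If $h$ is slowly varying, then $\ln M(E)\sim-h(E)\cV(E)$.
\item[(ii)] If \eqref{subpoly} holds, then $E^{d_s/2}|\ln M(E)|$ is not slowly varying. So it has no positive finite limit, even after division by a slowly varying function.
\item[(iii)] If $h$ is regularly varying with index $-\gamma\le0$ and $\rho^sp_s$ converges, then
\[
\ln M(E)\sim-\Phi(E)\,h(E)\,E^{-d_s/2}
\]
for a positive continuous function with $\Phi(\rho E)=\Phi(E)$. If $\gamma=0$, then $\Phi$ is not constant.
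\end{enumerate}
\end{theorem}

\begin{remark}
If $\PP_0(\{v_+\})=q>0$, then $\ln M(E)\sim\cV(E)\ln q$. If $\PP(W_0\le t)=t^{\kappa+o(1)}$ with $\kappa>0$, then $\ln M(E)\sim\kappa\cV(E)\ln E$. Lemma~\ref{digits} gives the base-$n$ digits of $\cV(E)-1$. For $d_s<2$, the function $\cV$ is constant on energy intervals whose relative length is bounded below (Lemma~\ref{osc}). We do not know whether $\Phi$ is non-constant when $\gamma>0$.
\end{remark}

\begin{remark}
The difficulty in \eqref{maineq} is that $J$ can be very irregular for general $h$, so we cannot afford to replace $E$ by $E(1+o(1))$. We therefore work at one fixed energy. The clusters whose cost far exceeds their volume carry little entropy, and we move them together. We then discard the distant environment and make up for the loss by deepening the well on a small set.
\end{remark}

Constants $c,C$ and the symbol $\asymp$ are uniform in $E$ and in the ranks. For example, $p_r\asymp\mu_r\asymp\rho^{-r}$.

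\section{Recursion and rearrangement}\label{rec}

Let $0<E<1$. For a cluster $Q$ of rank $r$, consider
\[
\cH_Q(w):=\one-\sum_{s=1}^rp_s\Av_s+w
\]
on the functions on $Q$ that vanish where $w=\infty$. Let $\lambda_Q(w)$ be its lowest eigenvalue. The off-diagonal entries are negative, so the ground state is simple and positive. Define
\[
\Gamma_Q(w):=\langle1,(\cH_Q(w)-E)^{-1}1\rangle\quad\text{if }\lambda_Q(w)>E,
\]
and $\Gamma_Q(w):=\infty$ otherwise. If $w\equiv\infty$ on $Q$, then $\Gamma_Q(w)=0$. We also put
\[
\beta_r:=p_rn^{-r},\qquad\sigma_r:=\sum_{s>r}\beta_s,\qquad
\varphi_\beta(t):=\begin{cases}t/(1-\beta t),&\beta t<1,\\ \infty,&\text{otherwise.}\end{cases}
\]
The function $\varphi_\beta$ is convex with slope at least one, and $\varphi_\beta\circ\varphi_{\beta'}=\varphi_{\beta+\beta'}$. The recursion in the next lemma is the renormalisation map of \cite[Sect.~3]{SW}, restricted to energies below the spectrum.

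\begin{lemma}\label{recursion}
Let $Q$ have rank $r\ge1$.
\begin{enumerate}
\item[(i)] $\Gamma_Q=\varphi_{\beta_r}\big(\sum_{Q'}\Gamma_{Q'}\big)$, where $Q'$ runs over the subclusters of rank $r-1$. At a single site, $\Gamma_{\{x\}}=(1+w_x-E)^{-1}$.
\item[(ii)] If $\Gamma_{Q'}\le gn^v$ for all subclusters of rank $v$, then $\Gamma_Q\le n^r\varphi_{\mu_v-\mu_r}(g)$. Equality holds if it holds for all $Q'$.
\item[(iii)] If $\mu_r+w>E$ on $Q$, then $\Gamma_Q(w)\le\sum_{x\in Q}(\mu_r+w_x-E)^{-1}$, with equality for constant $w$.
\item[(iv)] If $\Gamma_{Q_l}(w)=\infty$, then $\lambda_{Q_{l+1}}(w)<E$. We have $\lambda(w)<E$ if and only if $\Gamma_{Q_l}(w)=\infty$ for some, and then for all large, $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cH_Q=\bigoplus_{Q'}\cH_{Q'}-\beta_r|1\rangle\langle1|$. For $A>0$, the operator $A-\beta|1\rangle\langle1|$ is positive definite if and only if $\beta\langle1,A^{-1}1\rangle<1$. The rank-one formula for its inverse gives (i), and iteration gives (ii). Part (iii) follows from $\cH_Q\ge\mu_r+w$ and $\cH_Q1=\mu_r+w$. For (iv), use the positive ground state of $\cH_{Q_l}$ as a trial function in $Q_{l+1}$, and note that $\lambda_{Q_l}(w)$ decreases to $\lambda(w)$.
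\end{proof}

Thus $\Gamma_Q$ is monotone in the values of $\Gamma$ at any lower rank, and it is non-increasing in $w$. Raising some of those values raises $\Gamma_Q$ by at least the total increase.

\begin{lemma}[Rearrangement]\label{rearr}
Permute the rank-$k$ clusters of $Q_l$, with the potential they carry, so that their values of $\Gamma$ are non-increasing from left to right. Then $\Gamma_{Q_l}$ does not decrease.
\end{lemma}

\begin{proof}
We show by induction on $s\ge k$ that the new values at rank $s$ are non-increasing, and that, for every $m$, the first $m$ of them sum to at least as much as any $m$ old values. This is clear for $s=k$. The property survives summation over consecutive blocks of length $n$. It survives the application of $\varphi_{\beta_{s+1}}$ by the Tomi\'c--Weyl inequality, which says that non-decreasing convex functions preserve weak majorisation \cite[5.A.2]{MOA}. If the first new value becomes infinite, there is nothing to prove.
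\end{proof}

For $k=0$ the lemma shows that the potentials in the definition of $J$ may be taken non-decreasing. It also gives a Faber--Krahn inequality. If $\Lambda(m)$ is the lowest eigenvalue of the compression of $L$ to $[0,m[$, then
\[
\cV(E)=\min\{m:\Lambda(m)<E\}.
\]
The sequence $\Lambda(m)$ is strictly decreasing, because $L$ has negative off-diagonal entries. On a cluster the ground state is constant, so
\begin{equation}\label{ball}
\Lambda_r:=\Lambda(n^r)=\mu_r-n^r\sigma_r\in[\mu_r/2,\mu_r[\,.
\end{equation}

\begin{lemma}[Bracketing]\label{brack}
For every $l$,
\[
n^{-l-1}\,\PP\big(\Gamma_{Q_l}(W)=\infty\big)\le M(E)\le\PP\big(\Gamma_{Q_l}(W)\ge n^l/\mu_l\big).
\]
\end{lemma}

\begin{proof}
Let $m_\kappa(E)$ be the expected fraction of eigenvalues of $\cH_{Q_\kappa}(W)$ strictly below $E$. In our notation, \cite[Lemma~3.5]{KM} states that $m_\kappa(E)\le M(E)\le m_\kappa(E+\mu_\kappa)$ for all $\kappa$. The lower bound follows with $\kappa=l+1$ and Lemma~\ref{recursion}(iv).

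For $\kappa>l$ we have $\cH_{Q_\kappa}\ge\bigoplus_Q(\cH_Q-\mu_l\Av_l)$, with $Q$ of rank $l$. Letting $\kappa\to\infty$, we bound $M(E)$ by the probability that $\cH_{Q_l}-\mu_l\Av_l$ has an eigenvalue at most $E$. By the rank-one criterion, this event is $\{\Gamma_{Q_l}\ge n^l/\mu_l\}$.
\end{proof}

Let $B_s(w)$ be the sum of $\Gamma_Q(w)$ over the $n-1$ clusters of rank $s-1$ in the shell $Q_s\setminus Q_{s-1}$. The next lemma says that a gain in one inner shell outweighs the loss of all outer shells.

\begin{lemma}[Compensation]\label{comp}
There is a constant $C_0$ with the following property. Let $v<u\le l\le l'$ and $\Gamma_{Q_{l'}}(w)\ge n^{l'}/\mu_{l'}$. Suppose that $b\mu_v\le1/2$ and
\[
B_s(w)\le bn^s\quad(v<s\le l'),\qquad B_s(w)\le b_0n^s\quad(u<s\le l').
\]
Let $\tilde w=\infty$ outside $Q_u$. On $Q_u$ let $\tilde w=w$, except in the shell $Q_{v+1}\setminus Q_v$, where $B_{v+1}(\tilde w)\ge B_{v+1}(w)+\delta n^v$. If
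\begin{equation}\label{compcond}
\delta\,(n\rho^2)^{-v}\ge C_0\big[b_0(n\rho^2)^{-u}+(n\rho)^{-l}\big],
\end{equation}
then $\Gamma_{Q_l}(\tilde w)=\infty$.
\end{lemma}

\begin{proof}
Write $B_s=B_s(w)$. Define downwards
\[
\tau_{l'}:=\mu_{l'}n^{-l'},\qquad \tau_{s-1}:=\varphi_{B_s}(x_s),\qquad x_s:=\beta_s+\tau_s .
\]
By Lemma~\ref{recursion}(i), $\Gamma_{Q_s}\ge1/\tau_s$ if and only if $\Gamma_{Q_{s-1}}\ge1/\tau_{s-1}$. Hence $\Gamma_{Q_v}(w)\ge1/\tau_v$. Define $\tilde\tau_s$ in the same way from $B_s(\tilde w)$ and $\tilde\tau_l:=0$. Since $w=\tilde w$ on $Q_v$, it suffices to prove $\tilde\tau_v\ge\tau_v$.

We claim that $\tau_s\le\mu_sn^{-s}$ for $v\le s\le l'$. If this holds for some $s>v$, then $x_s\le\mu_{s-1}n^{-s}$ and $B_sx_s\le b\mu_{s-1}\le1/2$. So $\tau_{s-1}\le2x_s\le\mu_{s-1}n^{1-s}$, which proves the claim.

For $s>u$ it follows that $0\le\tau_{s-1}-x_s\le2B_sx_s^2\le2b_0\mu_{s-1}^2n^{-s}$. As $\tilde\tau_u=\sum_{s=u+1}^l\beta_s$, we obtain
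\[
0\le\tau_u-\tilde\tau_u\le C\big[b_0(n\rho^2)^{-u}+(n\rho)^{-l}\big].
\]
Let $\hat\tau_s$, $v\le s\le u$, obey the recursion for $\tau_s$ with initial value $\hat\tau_u=\tilde\tau_u$. The slope of $\varphi_{B_s}$ on $[0,x_s]$ is at most $(1-b\mu_{s-1})^{-2}$. The product of these numbers over $s>v$ is at most $\exp(4b\sum_{s\ge v}\mu_s)\le C$. Therefore $\tau_v-\hat\tau_v\le C(\tau_u-\tilde\tau_u)$.

Finally, $\tilde\tau_{v+1}=\hat\tau_{v+1}$ and $\partial_B\varphi_B(x)\ge x^2$. Hence
\[
\tilde\tau_v-\hat\tau_v\ge\delta n^v\beta_{v+1}^2\ge c\,\delta(n\rho^2)^{-v},
\]
and \eqref{compcond} gives $\tilde\tau_v\ge\tau_v$.
\end{proof}

\section{The variational problems}\label{var}

\begin{lemma}\label{spread}
Let $E$ be small, $\|f\|=1$ and $\langle f,Lf\rangle<E$. Then for every $A\subset\X$
\begin{equation}\label{spreadeq}
\|f\chi_A\|\le\tfrac1{10}+C(|A|E^\alpha)^{1/2},\qquad\|f\|_1^2\ge cE^{-\alpha}.
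\end{equation}
Moreover, $\cV(E)\asymp E^{-\alpha}$ and \eqref{rough} holds.
\end{lemma}

\begin{proof}
Let $r$ be maximal with $\mu_{r-1}\ge100E$, so that $n^r\asymp E^{-\alpha}$. From $L\ge\mu_{r-1}(\one-\Av_r)$ we get $\|f-\Av_rf\|\le1/10$. Now \eqref{spreadeq} follows from $\|\Av_rf\|_\infty\le n^{-r/2}$ and $\|\Av_rf\|^2\le n^{-r}\|f\|_1^2$. Together with \eqref{ball}, it gives $\cV(E)\asymp E^{-\alpha}$.

The potential $E/2$ on $[0,\cV(E/2)[$ gives the upper bound in \eqref{rough}. If $\langle f,(L+w)f\rangle<E$, then $A=\{w\le2E\}$ has $\|f\chi_A\|^2\ge1/2$. Hence $|A|\ge cE^{-\alpha}$, which gives the lower bound.
\end{proof}

The order of magnitude of $\Lambda(m)$ was studied in \cite{BBP}. We need finer stability properties.

\begin{lemma}\label{cut}
Suppose that $\lambda(w)<2E$ and that $w\ge KE$, with $K>2$, on a union $U$ of rank-$j$ clusters. Let $w^U$ equal $\infty$ on $U$ and $w$ elsewhere. Then
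\[
\lambda(w^U)\le\frac{\lambda(w)+2\mu_j\sqrt{2/K}}{1-2/K}.
\]
\end{lemma}

\begin{proof}
Let $f$ be a normalised near-minimiser for $w$, and put $f_2=f\chi_U$ and $f_1=f-f_2$. Then $\|f_2\|^2\le2/K$. Since $\langle f_1,\Av_sf_2\rangle=0$ for $s\le j$, we have $|\langle f_1,Lf_2\rangle|\le\mu_j\|f_2\|$. Use $f_1$ as a trial function.
\end{proof}

\begin{lemma}\label{stab}
For each $\eps\in\,]0,1/2[$ there is $K$ such that, for small $E$:
\begin{enumerate}
\item[(i)] $\cV((1-1/K)E)\le(1+\eps)\cV(E)$;
\item[(ii)] if $\lambda(w)<(1+1/K)E$, then $|\{w\le KE\}|\ge(1-2\eps)\cV(E)$.
\end{enumerate}
Consequently,
\begin{equation}\label{JV}
(1-2\eps)\,h(KE)\,\cV(E)\le J(E)\le(1+\eps)\,h(E/K)\,\cV(E).
\end{equation}
\end{lemma}

\begin{proof}
Let $j$ be maximal with $n^j\le\eps\cV(E)$. Then $\mu_j\le C_\eps E$.

(i) Let $f\ge0$ be the normalised ground state on $[0,\cV(E)[$. Let $u$ be minimal with $n^u\ge\cV(E)$, and let $B\subset Q_{u+1}\setminus Q_u$ be a cluster of rank $j$. For $t,E'>0$,
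\[
\langle f+t\chi_B,(L-E')(f+t\chi_B)\rangle\le E-E'+t^2\mu_jn^j-2t\sigma_un^j\|f\|_1 .
\]
The minimum over $t$ is $E-E'-n^j\sigma_u^2\|f\|_1^2/\mu_j$. Since $\sigma_u\asymp E^{1+\alpha}$, \eqref{spreadeq} bounds this by $E-E'-c_\eps E$. So (i) holds with any $K_1>\max\{1,1/c_\eps\}$ in place of $K$.

(ii) Let $m=|\{w\le KE\}|$, which we may assume finite. By monotonicity and Lemma~\ref{rearr}, $\lambda(KE\chi_{[m,\infty[})<(1+1/K)E$. Round $m$ up to a multiple $m'$ of $n^j$. For large $K\ge K_1$, Lemma~\ref{cut} with $U=[m',\infty[$ gives $\Lambda(m')<E/(1-1/K_1)$. By (i),
\[
\cV(E)\le(1+\eps)m'\le(1+\eps)\big(m+\eps\cV(E)\big),
\]
which proves (ii).

The lower bound in \eqref{JV} follows from (ii). For the upper bound, take the potential $E/K$ on $[0,\cV((1-1/K)E)[$ and use (i).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf1}

It remains to prove \eqref{maineq}. Write $J=J(E)$, which tends to infinity by \eqref{rough}. Let $k$ be maximal with $n^{2k}\le J$, and put
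\[
R:=n^k,\qquad l:=5k .
\]
Clusters of rank $k$ will be called \emph{blocks}, and $S_Q(w):=\sum_{x\in Q}h(w_x)$. We begin with two deterministic lemmas for the case $h(0)=\infty$, in which $\PP_0$ has no atom at $v_+$. For $j\in\mathbb N_0$ let
\[
G_j:=\sup\{\Gamma_{Q_k}(w)/R:\ S_{Q_k}(w)\le n^jR\}.
\]
These numbers depend on $E$ and are non-decreasing in $j$.

\begin{lemma}\label{growth}
Let $h(0)=\infty$ and fix $j$. As $E\searrow0$, we have $\liminf G_j>0$ and $\mu_kG_j\to0$. There is $j'>j$, independent of $E$, such that $G_{j'}\ge2G_j$ for small $E$.
\end{lemma}

\begin{proof}
Let $\eta_j:=\min\{t:h(t)\le n^j\}$. Then $\eta_j>0$, and $\eta_j\to0$ as $j\to\infty$. The constant potential $\eta_j$ gives
\begin{equation}\label{Glow}
G_j\ge1/(2\eta_j)\qquad\text{for small }E.
\end{equation}

Fix $i\ge1$ and put $v=k-i$. Let $S_{Q_k}(w)\le n^jR$. To bound $\Gamma_{Q_k}(w)$ from above, we may assume by Lemma~\ref{rearr} that $w$ is non-decreasing. On $Q_k\setminus Q_v$ we then have $h(w_x)\le n^{j+i}$, so $w_x\ge\eta_{j+i}$. By Lemma~\ref{recursion}(iii), $\sum_{s=v+1}^kB_s(w)\le2R/\eta_{j+i}$ for small $E$.

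Put $g=\Gamma_{Q_v}(w)/n^v$. Filling $Q_k$ with copies of $w|_{Q_v}$ shows that $g\le G_{j+i}$. Next, choose a constant $i_0$ with $\mu_{r+i_0}\le\mu_r/3$ for all $r$, and fill $Q_{v+i_0}$ with such copies. This costs at most $n^{i_0+j}R<J$, so the resulting value of $\Gamma$ is finite. Lemma~\ref{recursion}(ii) gives $g\le3/(2\mu_v)$.

Since $\varphi_\beta(t)+B\le\varphi_\beta(t+B)$, the recursion yields
\[
\Gamma_{Q_k}(w)\le\varphi_{\beta}(t),\qquad t:=n^vg+\frac{2R}{\eta_{j+i}},\quad\beta:=\sum_{s=v+1}^k\beta_s\le\mu_vn^{-v-1}.
\]
Here $\beta t\le3/(2n)+o(1)\le7/8$ for small $E$, so $\varphi_\beta(t)\le8t$. Thus
\begin{equation}\label{Gup}
G_j\le8n^{-i}\min\{G_{j+i},\,2/\mu_{k}\}+16/\eta_{j+i}.
\end{equation}
This gives $\limsup\mu_kG_j\le16n^{-i}$ for every $i$, hence $\mu_kG_j\to0$. Finally, choose $i$ with $n^i\ge32$ and $j'\ge j+i$ with $\eta_{j'}\le\eta_{j+i}/128$. By \eqref{Glow}, each of the two terms in \eqref{Gup} is at most $G_{j'}/4$.
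\end{proof}

Given $j_0\in\mathbb N$, call a block \emph{heavy} if $S_Q(w)>n^{j_0}R$. Let $\Sh(w)$ be the total cost of the heavy blocks.

\begin{lemma}\label{key}
Let $h(0)=\infty$, and fix $\eps\in\,]0,1[$ and $j_0$. The following holds for small $E$. Let $l'\ge l$ and let $w$ be a potential on $Q_{l'}$ with
\[
\Gamma_{Q_{l'}}(w)\ge n^{l'}/\mu_{l'},\qquad\Sh(w)\le2J.
\]
Then there is a potential $\tilde w$ on $Q_l$ with
\[
\Gamma_{Q_l}(\tilde w)=\infty,\qquad S(\tilde w)\le\Sh(w)+2n^2\eps J .
\]
\end{lemma}

\begin{proof}
Choose $D\in\mathbb N$ with $\rho^{2D}\ge8C_0$, and an integer $T>4n/\eps$. By Lemma~\ref{growth} there are integers $j_0=a_1<\dots<a_{T+1}$, independent of $E$, with
\[
a_{t+1}>a_t+D,\qquad G_{a_{t+1}}\ge2G_{a_t+D}
\]
for small $E$. The indices $a$ and $j$ selected below are at most $a_{T+1}$, so all smallness conditions on $E$ are uniform in $w$ and $l'$.

Let $m$ be maximal with $n^m\le\eps J$. Then $2k-C_\eps\le m\le2k+1$. For $j\ge j_0$ let $Z_j$ be the number of blocks of cost greater than $n^jR$, and call $j$ \emph{good} if $Z_jR\le n^{m-j}$. Summing a geometric series for each heavy block gives
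\[
\sum_{j\ge j_0}n^jRZ_j\le2\Sh(w)\le4J .
\]
An index that is not good contributes more than $n^m>\eps J/n$. So there are fewer than $T$ such indices, and some interval $[a_t,a_{t+1}[$ contains only good ones. Put $a=a_t$. Since $G_{a_{t+1}}-G_{a+D}\ge G_a$ and $\sum_{j\ge a+D}2^{a-j}\le1$, there is $j\in[a+D,a_{t+1}[$ with
\[
G_{j+1}-G_j\ge2^{a-j}G_a=:2\delta .
\]
Set $v=m-j$ and $u=m-a$. Then $k\le v<u\le l$ for small $E$.

By Lemma~\ref{rearr} we may assume that the blocks are ordered by decreasing $\Gamma$. At most $Z_j$ blocks have $\Gamma>G_jR$, and since $j$ is good they all lie in $Q_v$. Likewise, all blocks outside $Q_u$ have $\Gamma\le G_aR$. As $\mu_kG_j\to0$, Lemma~\ref{recursion}(ii) shows that $w$ satisfies the hypotheses of Lemma~\ref{comp} with $b=2G_j$ and $b_0=2G_a$.

Choose a block potential of cost at most $n^{j+1}R$ with $\Gamma\ge(G_j+\delta)R$. Define $\tilde w$ by putting it on every block of $Q_{v+1}\setminus Q_v$, keeping $w$ on the rest of $Q_u$, and setting $\tilde w=\infty$ outside $Q_u$. Then $B_{v+1}(\tilde w)\ge B_{v+1}(w)+\delta n^v$.

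We check \eqref{compcond}. First,
\[
\frac\delta{b_0}(n\rho^2)^{u-v}=\frac14\Big(\frac{n\rho^2}2\Big)^{j-a}\ge\frac{\rho^{2D}}4\ge2C_0 .
\]
Second, $\delta$ is bounded below as $E\searrow0$, and $(n\rho^2)^{-v}\ge(n\rho)^{-4k-2}$. Since $l=5k$, we get $\delta(n\rho^2)^{-v}\ge2C_0(n\rho)^{-l}$ for small $E$. Hence $\Gamma_{Q_l}(\tilde w)=\infty$.

The retained heavy blocks cost at most $\Sh(w)$. The other retained blocks cost at most $n^{j_0+u}\le n^m\le\eps J$. The new shell costs at most $n^{j+1}n^{v+1}=n^{m+2}\le n^2\eps J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a small $\eps>0$.

\emph{Case $h(0)=\infty$.}

(a) \emph{Upper bound.} For any distribution, $\PP(h(W_0)\ge t)\le\e^{-t}$. Hence $\EE\,\e^{(1-\eps/2)h(W_0)}\le2/\eps$, and for a block $Q$
\[
\EE\big[\e^{(1-\eps)S_Q(W)};\,S_Q(W)>n^{j_0}R\big]\le\e^{-\eps n^{j_0}R/2}(2/\eps)^R\le\e^{-R},
\]
provided $j_0=j_0(\eps)$ is large. The $R^4$ blocks of $Q_l$ are independent. Counting only these blocks in $\Sh$, we obtain
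\[
\EE\,\e^{(1-\eps)\Sh(W)}\le(1+\e^{-R})^{R^4}\le2
\]
for small $E$. Suppose that $\Gamma_{Q_l}(W)\ge n^l/\mu_l$. Then either $\Sh(W)>2J$, or Lemma~\ref{key} produces $\tilde w$, and $S(\tilde w)\ge J$ by Lemma~\ref{recursion}(iv). In both cases $\Sh(W)\ge(1-2n^2\eps)J$. Lemma~\ref{brack} and Markov's inequality give
\[
M(E)\le2\exp\{-(1-\eps)(1-2n^2\eps)J\}.
\]

(b) \emph{Lower bound.} Choose $w$ with $\lambda(w)<E$ and $S(w)\le J+1$. Then $\Gamma_{Q_{l'}}(w)=\infty$ for some $l'\ge l$. Let $\tilde w$ be given by Lemma~\ref{key}. On the event $W\le\tilde w$ we have $\Gamma_{Q_l}(W)=\infty$. By Lemma~\ref{brack},
\[
M(E)\ge n^{-l-1}\e^{-S(\tilde w)}\ge n^{-l-1}\exp\{-1-(1+2n^2\eps)J\}.
\]

\emph{Case $\nu:=h(0)<\infty$.} Now \eqref{JV} gives $J\sim\nu\cV(E)\asymp E^{-\alpha}$. Hence $\mu_k\asymp E^{1/2}$ and $\mu_l\asymp E^{5/2}$. Let $K$ be as in Lemma~\ref{stab}.

(a) \emph{Upper bound.} Choose $\eta>0$ with $h(\eta)\ge(1-\eps)\nu$. Call a block \emph{open} if $W>\eta$ at no more than $\theta R$ of its sites. For small $\theta=\theta(\eps)>0$, this has probability at most
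\[
\binom R{\lfloor\theta R\rfloor}\e^{-(1-\theta)h(\eta)R}\le\e^{-(1-2\eps)\nu R}.
\]
If $Q$ is not open and $E$ is small, Lemma~\ref{recursion}(iii) gives
\[
\frac{\Gamma_Q(W)}R\le\frac{1-\theta}{\mu_k-E}+\frac\theta{\eta-E}\le\frac1{\mu_k+2KE-E}.
\]
Let $w=0$ on the open blocks of $Q_l$ and $w=2KE$ on its other blocks. Then $\Gamma_Q(W)\le\Gamma_Q(w)$ for every block $Q\subset Q_l$.

If $\Gamma_{Q_l}(W)\ge n^l/\mu_l$, the same therefore holds for $w$, and so
\[
\lambda(w)\le\lambda_{Q_l}(w)\le E+\mu_l<(1+1/K)E.
\]
By Lemma~\ref{stab}(ii), $Q_l$ then contains at least $t:=\lceil(1-2\eps)\cV(E)/R\rceil$ open blocks. Lemma~\ref{brack} and a union bound give
\[
M(E)\le\big(n^l\e^{-(1-2\eps)\nu R}\big)^t\le\exp\{-(1-3\eps)^2\nu\cV(E)\}
\]
for small $E$, because $l=o(R)$.

(b) \emph{Lower bound.} Let $m=\cV((1-1/K)E)$, so that $m\le(1+\eps)\cV(E)\le n^l$. If $W=0$ on $[0,m[$, then $\lambda_{Q_l}(W)\le\Lambda(m)+\mu_l<E$. Lemma~\ref{brack} gives
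\[
M(E)\ge n^{-l-1}\exp\{-(1+\eps)\nu\cV(E)\}.
\]

\emph{The limit.} In both cases $l=O(\ln J)$. We take logarithms and let first $E\searrow0$ and then $\eps\searrow0$. This proves \eqref{maineq}.
\end{proof}

\section{Proof of Theorem~\ref{explicit}}\label{pf2}

The oscillations come from the behaviour of $\cV$ near the energies $\Lambda_r$.

\begin{lemma}\label{osc}
There are $\theta\in\,]0,1[$ and $c>0$ such that for large $r$
\[
\theta^\alpha\,\cV(\theta\Lambda_r)\ge(1+c)\,\cV(\Lambda_r).
\]
If $d_s<2$, then also $\cV(E)=n^r$ for $\Lambda_r<E\le(1+c)\Lambda_r$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is strictly decreasing, $\cV(\Lambda_r)=n^r+1$. Fix $i$ so large that $\Lambda_{r-i}\ge2\Lambda_r$ for all $r\ge i$. Let $f$ be supported in $[0,n^r+n^{r-i}[$, and let $a$ and $b$ be the norms of its parts inside and outside $Q_r$. Then
\[
\langle f,Lf\rangle\ge\Lambda_ra^2+\Lambda_{r-i}b^2-2\mu_rn^{-i/2}ab
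\ge\Big(\Lambda_r-\frac{2\mu_r^2n^{-i}}{\Lambda_{r-i}}\Big)a^2+\frac{\Lambda_{r-i}}2b^2 .
\]
By \eqref{ball}, this is at least $\theta\Lambda_r\|f\|^2$ with $\theta=1-C(n\rho)^{-i}$. Hence $\cV(\theta\Lambda_r)>n^r(1+n^{-i})$. The first claim follows, because $\theta^\alpha(1+n^{-i})>1$ for large $i$.

Now let $d_s<2$, that is, $\rho>n$. Let $f$ be real, supported in $Q_r$, and zero at one site of $Q_r$. Write $f=\bar f\chi_{Q_r}+g$, where $g=\sum_{s<r}g_s$ and $g_s=(\Av_s-\Av_{s+1})f$. Then
\[
\langle f,Lf\rangle=\Lambda_rn^r\bar f^2+\langle g,Lg\rangle,\qquad\langle g,Lg\rangle=\sum_{s<r}\mu_s\|g_s\|^2 .
\]
Evaluation at the zero of $f$ gives $|\bar f|\le\sum_{s<r}n^{-s/2}\|g_s\|$. Since $\sum_{s<r}n^{-s}/\mu_s\le Cn^{-r}/\Lambda_r$, the Cauchy--Schwarz inequality yields $\langle g,Lg\rangle\ge c\Lambda_rn^r\bar f^2$. We also have $\langle g,Lg\rangle\ge\mu_{r-1}\|g\|^2\ge(1+c)\Lambda_r\|g\|^2$. A convex combination of the two bounds gives $\Lambda(n^r-1)\ge(1+c')\Lambda_r$.
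\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
By Theorem~\ref{main} we may replace $|\ln M|$ by $J$.

(i) This is immediate from \eqref{JV}.

(ii) The sequence $\ln h(\rho^{-r})$ is non-decreasing and $o(r)$. So there are $r_i\ge2i$ with $h(\rho^{-r_i-i})/h(\rho^{-r_i+i})\to1$ as $i\to\infty$. For any sequence $E_i\asymp\rho^{-r_i}$, \eqref{JV} then gives $J(E_i)\sim h(\rho^{-r_i})\cV(E_i)$. Apply this to $\Lambda_{r_i}$ and to $\theta\Lambda_{r_i}$. By Lemma~\ref{osc}, the ratio of the values of $E^\alpha J(E)$ at these two energies does not tend to one.

(iii) Put $\psi(E)=E^\alpha J(E)/h(E)$. By \eqref{rough}, $\psi\asymp1$ for small $E$. We use that the limit $h(tE)/h(E)\to t^{-\gamma}$ is uniform for $t$ in compact subsets of $]0,\infty[$, see \cite[Thm.~1.5.2]{BGT}.

We first show that for each $\eps>0$ there is $\delta\in\,]0,1[$ with
\begin{equation}\label{equi}
J((1-\delta)E)\le(1+\eps)J(E)\qquad\text{for small }E.
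\end{equation}
For $\gamma=0$ this follows from part (i) and Lemma~\ref{stab}(i). For $\gamma>0$, choose $w$ with $S(w)\le J(E)+1$ and a normalised $f$ with $\langle f,(L+w)f\rangle<E$. For fixed $K$ and small $E$, the set $\{w\le E/K\}$ has at most $CK^{-\gamma}E^{-\alpha}$ elements. By \eqref{spreadeq}, it carries at most half of $\|f\|^2$ if $K$ is large. The set $\{w>4E\}$ carries at most a quarter. Multiply $w$ by $1-t$ on $\{E/K<w\le4E\}$. This lowers the energy of $f$ by at least $tE/(4K)$, and it multiplies the cost by at most $(1-t)^{-\gamma}+o(1)$. A small $t$ gives \eqref{equi}.

Next, take a non-decreasing $w$ with $\lambda(w)<(1-\delta)E$ and $S(w)\le(1+2\eps)J(E)$. Let $j$ be maximal with $n^jh(\delta E/3)\le\eps J(E)$, so that $\mu_j\le C_\eps E$. We modify $w$ in three steps.
\begin{itemize}
\item Replace $w$ by $\max\{w,\delta E/3\}$. This raises $\lambda$ by at most $\delta E/3$ and does not raise the cost.
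\item On each rank-$j$ cluster, replace the potential by its minimum. This does not raise $\lambda$. By monotonicity it raises the cost by at most $n^jh(\delta E/3)$.
\item Replace all values above $KE$ by $\infty$. By Lemma~\ref{cut}, this raises $\lambda$ by at most $\delta E/3$ if $K=K(\eps)$ is large.
\end{itemize}
The result $w^*$ satisfies $\lambda(w^*)<(1-\delta/3)E$ and $S(w^*)\le(1+3\eps)J(E)$. Its finite values lie in $[\delta E/3,KE]$ and are taken on a finite set. Its ground state $f$ is simple, hence constant on rank-$j$ clusters.

For $i\in\mathbb N_0$, consider the potential $\rho^{-i}w^*(\lfloor x/n^i\rfloor)$ and the trial function $f(\lfloor x/n^i\rfloor)$. The Rayleigh quotient equals
\[
\|f\|^{-2}\Big[\sum_{s>j}p_{s+i}\langle f,(\one-\Av_s)f\rangle+\rho^{-i}\langle f,w^*f\rangle\Big].
\]
As $E\searrow0$, we have $p_{s+i}=(1+o(1))\rho^{-i}p_s$ uniformly in $s>j$ and $i$. So the quotient is less than $\rho^{-i}E$ for small $E$. The cost is $(1+o(1))\,n^iS(w^*)\,h(\rho^{-i}E)/h(E)$, again uniformly in $i$. Since $n=\rho^\alpha$, we conclude that
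\[
\psi(\rho^{-i}E)\le(1+4\eps)\psi(E)\qquad\text{for all $i$ and all small }E.
\]
Hence $\Phi(E):=\lim_{i\to\infty}\psi(\rho^{-i}E)$ exists for each $E>0$, and $\Phi(\rho E)=\Phi(E)$.

By \eqref{equi} and the monotonicity of $J$, we have $\psi(E')/\psi(E)\to1$ as $E\searrow0$ and $E'/E\to1$. So the convergence is uniform on $[1,\rho]$, the function $\Phi$ is continuous, and $\psi\sim\Phi$. For $\gamma=0$, part (i) and Lemma~\ref{osc} show that $\Phi$ is not constant.
\end{proof}

\appendix

\section{A formula for the volume function}\label{appV}

\begin{lemma}\label{digits}
Let $0<E<1$ and let $r$ be minimal with $\mu_r\le E$. Define
\[
y_{r-1}:=\frac{\mu_{r-1}-E}{n^{r-1}\sigma_{r-1}},\qquad
y_{s-1}:=\frac{n(\mu_{s-1}-E)\,t_s}{\mu_s-E+p_st_s}\quad(1\le s<r),
\]
where $t_s:=y_s-\lfloor y_s\rfloor$. Then
\[
\cV(E)=1+\sum_{s=0}^{r-1}\lfloor y_s\rfloor\,n^s .
\]
\end{lemma}

\begin{proof}
We look for the largest $m$ with $\Lambda(m)\ge E$. By \eqref{ball}, $m<n^r$. Take the potential which is $0$ on $[0,m[$ and $\infty$ elsewhere. A cluster of rank $s<r$ inside $[0,m[$ has $\Gamma=z_s:=n^s/(\mu_s-E)$.

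By Lemma~\ref{recursion}, $\Lambda(m)\ge E$ if and only if the values of $\Gamma$ on the rank-$(r-1)$ clusters of $Q_r$ sum to at most $1/\sigma_{r-1}=y_{r-1}z_{r-1}$. We have $y_{r-1}<n$, because $\mu_{r-1}-E\le p_r<n^r\sigma_{r-1}$. So the largest admissible leading digit of $m$ is $\lfloor y_{r-1}\rfloor$, and the next cluster must satisfy $\Gamma\le t_{r-1}z_{r-1}$.

For a cluster of rank $s\ge1$, the condition $\Gamma\le t_sz_s$ means that the values on its subclusters of rank $s-1$ sum to at most
\[
\frac{t_sz_s}{1+\beta_st_sz_s}=y_{s-1}z_{s-1}.
\]
Here $y_{s-1}<n$ because $t_s<1$. The remaining digits follow by induction.
\end{proof}

\section{Irregular weights}\label{appC}

Theorem~\ref{main} becomes false if \eqref{weights} is simply dropped. The following example uses only Lemmas~\ref{recursion} and~\ref{brack}, which hold for all positive weights.

Let $W_x$ take the values $0$ and $1$ with probability $1/2$ each. Set $r_1=2$ and $\delta_i=2^{-i-4-n^{r_i}}$, and choose $r_{i+1}>r_i$ with $\delta_in^{r_{i+1}}\ge r_{i+1}^2n^{r_i}$. Put $p_{r_i}=2^{-i-1}$. Give the ranks strictly between $r_i$ and $r_{i+1}$ positive weights of total at most $\delta_i$, and let $p_1$ be the remaining mass. Write $k=r_i$, $l=r_{i+1}$ and $E=\mu_{l-1}-\delta_i$. Then $E>0$, and $E\to0$ as $i\to\infty$.

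A rank-$k$ cluster on which $W=0$ has $\Gamma\ge n^k/(2\delta_i)$. The expected number of such clusters in $Q_l$ is $n^{l-k}2^{-n^k}\ge8$. By Chebyshev's inequality, at least half this number occur with probability at least $1/2$. Their values of $\Gamma$ then sum to at least $n^l/p_l$, so $\Gamma_{Q_l}(W)=\infty$. Hence $M(E)\ge n^{-l-1}/2$.

On the other hand, let $\lambda(w)<E$. Since $L\ge\mu_{l-1}(\one-\Av_l)$, the rank-one criterion gives a cluster $Q$ of rank $l$ with
\[
\mu_{l-1}n^{-l}\sum_{x\in Q}(\delta_i+w_x)^{-1}\ge1 .
\]
As $\mu_{l-1}\le1/2$, at least $\delta_in^l\ge l^2$ sites have $w_x<1$. Thus $J(E)\ge l^2\ln2$, and $\ln M(E)/J(E)\to0$ along this sequence of energies.

\end{document}
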